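\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\ip}[1]{\langle#1\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\title{Western Intensification for the Inviscid \texorpdfstring{$\beta$}{beta}-plane Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q86, 35Q31, 35B40, 76U60, 76U65}

\begin{document}
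\begin{abstract}
On the whole plane, dispersion makes the rest state of the inviscid $\beta$-plane equation globally stable. We prove that a western coast turns the same dispersion into a source of unbounded growth, for all localized data outside one hyperplane. East of a meridional coast, every smooth solution of finite energy with integrable initial vorticity and circulation $\Gamma$ satisfies
$\liminf_{t\to\infty}t^{-1/2}\norm{\omega(t)}_{L^2}^2\geq\frac43\beta\abs{\Gamma}^{3/2}$.
There is no condition of size, sign or symmetry, and the result extends to oblique and curved coasts. For generic smooth data of finite energy the vorticity exceeds any prescribed sublinear rate in every $L^p$, $2\leq p\leq\infty$. In $L^2$ this is optimal.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Smooth motions of a two-dimensional ideal fluid exist forever, but it is rarely possible to say what a given one will do. For the Euler equation
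\begin{equation}\label{eq:euler}
 \partial_t\omega+u\cdot\nabla\omega=0,\qquad u=\nabla^\perp\psi:=(-\partial_y\psi,\partial_x\psi),\qquad \Delta\psi=\omega,
\end{equation}
the energy and all $L^p$ norms of the vorticity $\omega$ are conserved, while its derivatives are expected to grow for most data. Quantitative results on the long time behavior usually require the solution to be close to a steady state, or to have a sign and a symmetry. In this article we exhibit a classical variant of \eqref{eq:euler} in which growth, at an explicit rate, can be read off from a single integral of the initial vorticity.

\subsection{The \texorpdfstring{$\beta$}{beta}-plane model with a coast}
Let $x$ point east and $y$ north. On a rotating planet the quantity carried by the fluid is the potential vorticity, which in the simplest approximation is $q=\omega+\beta y$ with a constant $\beta>0$. This gives the \emph{$\beta$-plane equation}
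\begin{equation}\label{eq:beta}
 \partial_t\omega+u\cdot\nabla\omega+\beta u_2=0,\qquad u=(u_1,u_2)=\nabla^\perp\psi,\qquad\Delta\psi=\omega.
\end{equation}
Its linear waves, the Rossby waves, have frequency $-\beta\xi_1/\abs{\xi}^2$ and are dispersive. On $\R^2$, Elgindi and Widmayer \cite{EW} used this to show that smooth localized data of size $\epsilon$ stay small and decay for a time longer than any power of $1/\epsilon$. Pusateri and Widmayer \cite{PW} then proved global decay and scattering. For data of any size on $\R^2$, the \emph{enstrophy}
$$Z(t):=\norm{\omega(t)}_{L^2}^2$$
is conserved.

Oceans have coasts, however, and the best known consequence of the $\beta$-effect is that they develop narrow, intense currents along the western ones. This \emph{western intensification} is responsible for the Gulf Stream and the Kuroshio. We therefore study \eqref{eq:beta} in an ocean
\begin{equation}\label{eq:domain}
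 D=\{(x,y)\in\R^2:\ x>\gamma(y)\},\qquad \psi|_{\partial D}=0.
\end{equation}
Here $\gamma$ is smooth, $\gamma(0)=0$, and each derivative $\gamma^{(j)}$, $j\geq1$, is bounded. We put $L:=\sup\abs{\gamma'}$, so that a meridional coast has $L=0$. There is no forcing and no friction.

We show that the stability found in \cite{EW,PW} is lost in $D$, and that it is lost for almost all data. Every localized solution with nonzero circulation, however small or large, has $Z(t)\gtrsim\sqrt t$ for all large times (Theorem \ref{thm:main}). For generic data of finite energy the maximum of the vorticity is unbounded too, and the growth comes arbitrarily close to linear (Theorem \ref{thm:generic}).

\subsubsection*{The Long Wave Approach}
The linear mechanism has been known since the work of Pedlosky \cite{Ped} and Lighthill \cite{Lig}. Long Rossby waves travel west. A meridional coast reflects the wave vector $(\xi_1,\xi_2)$ into $(\xi_2^2/\xi_1,\xi_2)$, so the longest waves come back as the shortest, and these pile up in a layer of width $1/(\beta t)$.

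This argument says nothing about \eqref{eq:beta} for large times. For data of size $\epsilon$ the layer becomes fully nonlinear when $t\sim1/\epsilon$. It is then a thin shear flow, which one expects to break up into eddies, and there is no approximate solution left to perturb around.

We make no attempt to describe the layer. We test the solution against a very long linear wave which crosses the ocean and leaves it through the coast. The wave is evaluated at the potential vorticity of each particle in place of its latitude. Since $q$ is transported, this removes the main contribution of the nonlinearity, and what remains is controlled by the energy and the enstrophy alone.

\subsubsection*{Related Works on Rotating Fluids}
The stabilizing effect of rotation in the absence of boundaries extends to three dimensions, see Guo, Pausader and Widmayer \cite{GPW}. Western boundary currents were explained by Stommel \cite{Sto} and Munk \cite{Munk} through a balance of wind forcing and friction. Steady inviscid currents were found by Fofonoff \cite{Fof} and Charney \cite{Cha}. The mathematical theory has concentrated on frictional layers, see Desjardins and Grenier \cite{DG}, Bresch and G\'erard-Varet \cite{BGV}, Dalibard and Saint-Raymond \cite{DSR} and Dalibard and Gentil \cite{DGe}.

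Oceanographers have long regarded a western coast as a source of enstrophy and small scales (see e.g.\ \cite{Rhi,Mil}), and we claim no novelty for the identity \eqref{eq:Z} that expresses this. That identity only says that $Z$ is nondecreasing. The problem is to show that the production does not die out, and we know of no earlier result of this kind for the nonlinear equation.

\subsubsection*{Related Works on Growth in Ideal Fluids}
For \eqref{eq:euler}, special solutions with double exponential growth of $\nabla\omega$ were constructed by Kiselev and \v Sver\'ak \cite{KS} in a disk and by Zlato\v s \cite{Zla} in a half-plane. Drivas, Elgindi and Jeong \cite{DEJ} proved filamentation near stable steady states. Alazard and Said \cite{AS} recently showed that derivatives of $\omega$ are unbounded for a dense $G_\delta$ set of data, as conjectured by Yudovich. Their theorem gives neither a rate nor a condition that can be checked on a given datum. Growth of the vorticity itself is known for axisymmetric flows without swirl under conditions of sign and symmetry \cite{CJ,GMT,EY,CFQ}. In Theorem \ref{thm:main} the growing quantity is the vorticity itself, the rate is explicit, and the exceptional data lie in a hyperplane.

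Two ideas in the proof have earlier sources. Testing a nonlinear solution against linear wave packets is a method of Ifrim and Tataru \cite{IT}, who use it for small data. The quadratic quantity $\cA$ of Section \ref{sec:test} is a weighted form of the finite-amplitude wave activity of Killworth and McIntyre \cite{KM} and McIntyre and Shepherd \cite{MS}.

\subsection{Plan of the Article}
Section \ref{sec:main} contains the results. In Section \ref{sec:growth} we derive them from the enstrophy identity and two propositions, whose proofs occupy the remaining sections. Section \ref{sec:energy} collects the energy and enstrophy estimates. Section \ref{sec:test} introduces the long waves and proves the central identity. It is applied to localized data in Section \ref{sec:loc} and to data of finite energy in Section \ref{sec:fin}. The appendices treat global well-posedness in $D$ and closed basins.

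\subsection{Notation}
We write $d:=x-\gamma(y)$ and $\ip{Y}:=(1+Y^2)^{1/2}$. Norms are taken over $D$ unless stated otherwise, and $\int_{\partial D}F\,dy$ means $\int_\R F(\gamma(y),y)\,dy$. Variables in subscripts denote derivatives. Implicit constants may always depend on the coast.

Throughout, $k\geq3$ is an integer and
$$X^k:=\{u\in H^k(D;\R^2):\ \dv u=0,\ \ u_1=\gamma'u_2\text{ on }\partial D\}.$$
The stream function of $u\in X^k$ is $\psi=\int_{\gamma(y)}^xu_2\,dx'$. The \emph{coastal current} is the northward circulation along the coast per unit of latitude,
\begin{equation}\label{eq:V}
 V(t,y):=(\gamma'u_1+u_2)(t,\gamma(y),y),\qquad\text{so that}\quad V^2=(1+\gamma'^2)\abs{u}^2\ \text{ on }\partial D.
\end{equation}
Finally, $\cG$ is the space of real functions $g(Y)=\int\hat g(l)e^{ilY}dl$ with $\hat g\in C_c^\infty(\R\setminus\{0\})$.

\section{Main Results}\label{sec:main}

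Every $u_0\in X^k$ launches a unique global solution of \eqref{eq:beta}--\eqref{eq:domain}, and $\norm{u(t)}_{L^2}$ is constant (Theorem \ref{thm:GWP}). Every $\omega_0\in C_c^\infty(\overline D)$ is the vorticity of such a $u_0$, whatever its integral. Our first result concerns localized data.

\begin{thm}\label{thm:main}
Let $u_0\in X^k$ with $\omega_0\in L^1(D)$, and let $\Gamma=\int_D\omega_0$. Then the solution of \eqref{eq:beta}--\eqref{eq:domain} satisfies
\begin{equation}\label{eq:main}
 \liminf_{t\to\infty}\frac{\norm{\omega(t)}_{L^2}^2}{\sqrt t}\ \geq\ \frac43\,\frac{\beta\abs{\Gamma}^{3/2}}{\sqrt{1+L^2}}.
\end{equation}
\end{thm}

The bound depends on the datum only through $\Gamma$. Combining it with conservation of energy and the inequality $\norm{u}_{H^1}\lesssim\norm{u}_{L^2}^{1-1/j}\norm{u}_{H^j}^{1/j}$, we obtain:

\begin{cor}\label{cor}
If $\Gamma\neq0$, then $\norm{u(t)}_{H^j}\gtrsim t^{j/4}$ for $1\leq j\leq k$ and all large $t$. In particular the rest state is unstable: for every $\omega_0\in C_c^\infty(D)$ with nonzero integral and every $\epsilon\neq0$, the enstrophy of the solution issued from $\epsilon\omega_0$ tends to infinity.
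\end{cor}

Without localization the growth is typically much faster. Directly from \eqref{eq:beta}, every solution obeys
\begin{equation}\label{eq:upper}
 \norm{\omega(t)}_{L^2}\leq\norm{\omega_0}_{L^2}+\beta t\norm{u_0}_{L^2},\qquad t\geq0.
\end{equation}
Our second result shows that this rate cannot be improved, and that the growth takes place in the coastal strip $S:=\{0<d<1\}$.

\begin{thm}\label{thm:generic}
The following statements hold for all $p\in[2,\infty]$ simultaneously.
\begin{enumerate}
 \item\label{it:gen} Let $f>0$ be nondecreasing with $f(t)/t\to0$ as $t\to\infty$. There is a meagre linear subspace $\cN\subset X^k$ such that for every $u_0\in X^k\setminus\cN$
 $$\limsup_{t\to\infty}\frac{\norm{\omega(t)}_{L^p(S)}}{f(t)}=\infty.$$
 \item\label{it:dense} For a dense set of data in $X^k$ and all large $t$,
 $$\frac1t\int_0^t\norm{\omega(s)}_{L^p(S)}\,ds\gtrsim\frac{t}{(\log t)^8}.$$
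 \item\label{it:small} For every $\eta>0$ there is $c>0$ such that, for each large $T$, some $u_0\in X^k\cap C_c^\infty(D)$ with $\norm{u_0}_{H^k}\leq\eta$ gives
 $$\frac1T\int_0^T\norm{\omega(s)}_{L^p(S)}\,ds\geq cT.$$
\end{enumerate}
\end{thm}

Since $\cN$ is a linear subspace, part \eqref{it:gen} says more than Baire genericity. For any fixed $w\notin\cN$ and any $u_0$, at most one point of the line $u_0+\R w$ is exceptional.

The case $p=\infty$ bears on the large data theory of \cite[Appendix B]{EW}, where the bounds on Sobolev norms are weaker than for \eqref{eq:euler} for want of a uniform bound on $\norm{\omega}_{L^\infty}$. With a western coast no such bound exists. Since $q$ is transported, this also means that fluid particles travel unbounded distances in latitude.

\begin{proof}[About the Proofs]
The coast produces enstrophy at the rate
\begin{equation}\label{eq:Z}
 Z'(t)=\beta\int_{\partial D}\abs{u}^2dy\geq\frac{\beta}{1+L^2}\int_\R V^2\,dy,
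\end{equation}
see Lemma \ref{lem:enstrophy}. So we have to prevent the coastal current from becoming weak. Long waves bring the circulation $\Gamma$ to the coast, and the current can weaken only by spreading along it. Conservation of potential vorticity puts a price on this: spreading the circulation over a length $R$ requires an enstrophy of order $\beta\abs{\Gamma}R$. If it is not spread further than $R$, then $Z'\gtrsim\beta\Gamma^2/R$. Together these suggest $ZZ'\gtrsim\beta^2\abs{\Gamma}^3$, an inequality which we prove in a scaling limit.

For Theorem \ref{thm:generic} we use that a long wave of small energy can carry a large circulation within a band of latitudes. Its arrival forces a current that is both long and fast. The available energy can support such a current only in a very thin layer, where the vorticity must then be large.
\renewcommand{\qedsymbol}{}
\end{proof}

\begin{remark}[Symmetries]\label{rem:sym}
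If $\psi$ solves \eqref{eq:beta} with $\beta=1$, then $\beta\psi(\beta t,x,y)$ solves it with parameter $\beta$. Both theorems are invariant under this change, and \emph{we take $\beta=1$ from Section \ref{sec:growth} on}, except in Appendix \ref{sec:basin}.

The equation is also invariant under $\psi(t,x,y)\mapsto\psi(-t,-x,y)$. Hence for an \emph{eastern} coast, that is in $\{x<\gamma(y)\}$, \eqref{eq:Z} shows that the enstrophy of every solution is nonincreasing. For $\beta=0$ it is conserved. The growth therefore needs both the $\beta$-effect and a coast on the western side.
\end{remark}

\begin{remark}[What remains open]
We do not prove that the rate in \eqref{eq:main} is optimal. Formally, if Reynolds stresses are neglected, the current along a meridional coast obeys the inviscid Burgers equation, whose triangular wave of mass $\abs\Gamma$ gives the same rate with a constant larger by $\sqrt2$. We also do not know whether $\norm{\omega}_{L^\infty}$ is unbounded for a fixed compactly supported datum, or whether $\nabla\omega$ can grow faster than double exponentially.
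\end{remark}

In a bounded basin $\omega=q-\beta y$ stays bounded for each $\beta$. A simpler argument, given in Appendix \ref{sec:basin}, shows that fast rotation still amplifies every flow with circulation.

\begin{prop}\label{prop:basin}
Let $B$ be a smooth, bounded, simply connected domain. There are $c,C>0$ such that every smooth solution of \eqref{eq:beta} in $B$ with $\psi|_{\partial B}=0$, $\Gamma=\int_B\omega_0$ and $U=\norm{u_0}_{L^2(B)}>0$ satisfies
$$\frac1T\int_0^T\norm{\omega(t)}_{L^\infty(B)}dt\geq c\abs{\Gamma}\Big(\frac\beta U\Big)^{1/4}\qquad\text{whenever }\beta\geq CU,\ T\geq1/U.$$
\end{prop}

\section{The Growth Argument}\label{sec:growth}

Here we prove the two theorems, taking for granted \eqref{eq:Z} and Propositions \ref{prop:balance} and \ref{prop:criterion} below.

\subsection*{Localized Data}
Given a sequence $T_n\to\infty$, we rescale time by $T_n$ and latitude by $R_n:=\sqrt{T_n}$. For $\tau\in[0,1]$ put
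\begin{equation}\label{eq:resc}
 z_n(\tau):=R_n^{-1}Z(T_n\tau),\qquad v_n(\tau,Y):=R_nV(T_n\tau,R_nY),
\end{equation}
and define a nonnegative measure $m_n(\tau)$ on $\R$ by
\begin{equation}\label{eq:m}
 \int G\,dm_n(\tau):=\frac1{R_n}\int_D\omega^2\int_0^1(1-\sigma)\,G\Big(\frac{y+\sigma\omega}{R_n}\Big)d\sigma\,dxdy,\qquad\omega=\omega(T_n\tau).
\end{equation}
This measure records the latitudes at which the enstrophy is stored. By definition and by \eqref{eq:Z}, for $0\leq a<b\leq1$,
\begin{equation}\label{eq:nbounds}
 m_n(\tau)(\R)=\tfrac12z_n(\tau),\qquad\int_a^b\norm{v_n(\tau)}_{L^2(\R)}^2d\tau\leq(1+L^2)\big(z_n(b)-z_n(a)\big).
\end{equation}
The link between current, enstrophy and circulation is the following, proved in Section \ref{sec:loc}.

\begin{prop}\label{prop:balance}
In the setting of Theorem \ref{thm:main}, suppose that $Z(T_n)/\sqrt{T_n}$ is bounded. Then for all $g\in\cG$ and all real $\theta\in C_c^\infty(0,1)$,
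$$\lim_{n\to\infty}\int_0^1\theta(\tau)\Big(\int v_n(\tau)g\,dY-\int g'\,dm_n(\tau)+\Gamma g(0)\Big)d\tau=0.$$
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\kappa$ be the lower limit in \eqref{eq:main}. We may assume it is finite, and choose $T_n\to\infty$ with $Z(T_n)/\sqrt{T_n}\to\kappa$.

\emph{1. Compactness.} The functions $z_n$ are nondecreasing and uniformly bounded. By Helly's theorem and \eqref{eq:nbounds}, along a subsequence $z_n\to z$ pointwise on $[0,1]$, $v_n\rightharpoonup v$ in $L^2((0,1)\times\R)$, and $m_n\to m$ weakly-$*$ in the dual of $L^1(0,1;C_0(\R))$. The limit $z$ is nonnegative and nondecreasing, with $z(1)=\kappa$. We pass to the limit in \eqref{eq:nbounds} by lower semicontinuity and differentiate in $b$. For almost every $\tau$ this gives $m(\tau)\geq0$ and
\begin{equation}\label{eq:limbounds}
 m(\tau)(\R)\leq\tfrac12z(\tau),\qquad\norm{v(\tau)}_{L^2(\R)}^2\leq(1+L^2)z'(\tau).
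\end{equation}

\emph{2. The limiting balance.} By Proposition \ref{prop:balance}, for each $g\in\cG$ and almost every $\tau$,
$$\int v(\tau)g\,dY-\int g'\,dm(\tau)+\Gamma g(0)=0.$$
The left side is continuous in $g$ for the $H^2(\R)$ norm. By separability, one null set of times serves for all $g\in\cG$. Fix $\tau$ outside the null sets met so far. The Fourier transform of $v+\partial_Ym+\Gamma\delta_0$ vanishes on $\R\setminus\{0\}$. It is also a locally integrable function, because $v\in L^2$ and $m$ is a finite measure. Hence it is zero, that is,
\begin{equation}\label{eq:limit}
 \partial_Ym=-v-\Gamma\delta_0\qquad\text{in }\mathcal D'(\R).
\end{equation}

\emph{3. A differential inequality.} By \eqref{eq:limit}, $m(\tau)$ is a function. It is locally absolutely continuous on each side of $Y=0$, up to that point, and has a jump of size $\abs\Gamma$ there. As $m\geq0$, one of the limits $m(0\pm)$ is at least $\abs\Gamma$. We integrate $\partial_Y(m^{3/2})$ over the corresponding half-line. Since $m\in L^1$, it tends to zero along a sequence going to infinity, and so
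$$\abs\Gamma^{3/2}\leq\frac32\int m^{1/2}\abs v\,dY\leq\frac32\norm{m}_{L^1(\R)}^{1/2}\norm{v}_{L^2(\R)}.$$
With \eqref{eq:limbounds} this yields, for almost every $\tau$,
$$\abs\Gamma^3\leq\frac98(1+L^2)\,zz'=\frac9{16}(1+L^2)\,(z^2)'.$$
The function $z^2$ is nondecreasing, so $\int_0^1(z^2)'d\tau\leq\kappa^2$. This proves \eqref{eq:main}.
\end{proof}

\subsection*{Data of Finite Energy}
In this setting the role of the circulation is played by a family of linear functionals of the datum. They are constructed in Section \ref{sec:fin}.

\begin{prop}\label{prop:criterion}
There are constants $T_0\geq1$ and $c_0,C_0>0$, and for $0<\epsilon\leq1$, $T\geq T_0$ there are bounded linear functionals $\ell_{\epsilon,T}$ on $X^k$ and fields $b_{\epsilon,T}\in X^k\cap C_c^\infty(D)$, with the following properties.
\begin{enumerate}
 \item[(a)] The value $\ell_{\epsilon,T}(u_0)$ depends only on the restriction of $u_0$ to $\{x<C_0\epsilon^{-2}T^3\}$, and $b_{\epsilon,T}$ is supported in $\{x>c_0\epsilon^{-2}T^3\}$. Moreover
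 $$\ell_{\epsilon,T}(b_{\epsilon,T})=1,\qquad\norm{b_{\epsilon,T}}_{H^k}\lesssim_k\epsilon^{1/2}.$$
 \item[(b)] For each $N\geq1$ there are $c,\epsilon_0>0$ and $K\geq T_0$ such that, if $\norm{u_0}_{L^2}+\norm{\omega_0}_{L^2}\leq N$, $\epsilon\leq\epsilon_0$, $\epsilon T\geq K$ and $\abs{\ell_{\epsilon,T}(u_0)}\geq1$, then
 $$\frac1T\int_0^T\norm{\omega(t)}_{L^p(\{0<d<K/(\epsilon T)\})}\,dt\geq c\,\epsilon^2T\qquad\text{for all }p\in[2,\infty].$$
\end{enumerate}
\end{prop}

The layer in (b) is contained in $S$. For fixed $\epsilon$ it has the width $1/T$ predicted by the linear theory.

\begin{proof}[Proof of Theorem \ref{thm:generic}]
\eqref{it:gen} For large integers $n$ let $\epsilon_n:=\max\{(f(n)/n)^{1/4},n^{-1/2}\}$ and $\ell_n:=\ell_{\epsilon_n,n}$. Then $\epsilon_n\to0$ and $\epsilon_nn\to\infty$, and by (a) the norms of the $\ell_n$ tend to infinity. By the Banach--Steinhaus theorem the linear subspace
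$$\cN:=\{u_0\in X^k:\ \sup_n\abs{\ell_n(u_0)}<\infty\}$$
is meagre. If $u_0\notin\cN$, then (b) applies for infinitely many $n$. For these there are times $t_n\leq n$ with
$$\norm{\omega(t_n)}_{L^p(S)}\geq c\,\epsilon_n^2n\geq c\sqrt{nf(n)}\geq c\sqrt{n/f(n)}\;f(t_n).$$
Since $nf(n)\to\infty$ and the norm is bounded on bounded time intervals, $t_n\to\infty$. The claim follows.

\eqref{it:dense} Fix $A\geq2$ with $c_0A^3>C_0$. Let $\ell_j$ and $b_j$ now correspond to $T_j=A^j$ and $\epsilon_j=j^{-4}$. By (a), $\ell_j(b_i)=0$ for $i>j$, and $\norm{b_j}_{H^k}\lesssim j^{-2}$. Given $w\in X^k$ and a large $J$, set
$$u_0:=w+\sum_{j\geq J}s_jb_j,$$
where $s_j\in\{\pm1\}$ is chosen inductively so that $s_j\,\ell_j(w+\sum_{J\leq i<j}s_ib_i)\geq0$. Then $\norm{u_0-w}_{H^k}\lesssim1/J$, and $\abs{\ell_j(u_0)}\geq1$ for all $j\geq J$. For large $j$ and $T_j\leq t<T_{j+1}$, (b) gives
$$\frac1t\int_0^t\norm{\omega(s)}_{L^p(S)}ds\geq\frac cA\,j^{-8}T_j\gtrsim\frac t{(\log t)^8}.$$

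\eqref{it:small} Take $u_0=b_{\epsilon,T}$ with $\epsilon$ small depending only on $\eta$, $k$ and the coast, and apply (b) with $N=1$.
\end{proof}

\section{Energy and Enstrophy Estimates}\label{sec:energy}

We use three standard estimates for the Dirichlet problem $\Delta\psi=\omega$. For $u\in X^k$, $1\leq j\leq k$, $P\in D$ and $0<r\leq1$,
\begin{align}
 \norm{u}_{H^j}&\lesssim\norm{u}_{L^2}+\norm{\omega}_{H^{j-1}},\label{eq:ell1}\\
 \abs{u(P)}&\lesssim r^{-1}\norm{u}_{L^2(D\cap B(P,r))}+r\norm{\omega}_{L^\infty},\label{eq:ell2}\\
 \norm{\nabla u}_{L^\infty}&\lesssim(1+\norm{u}_{L^2}+\norm{\omega}_{L^\infty})\log(e+\norm{\omega}_{H^2}).\label{eq:ell3}
\end{align}
They come from the local $H^{j+1}$ and $W^{2,p}$ estimates \cite[Chapters 8 and 9]{GT} and from the logarithmic estimate in smooth domains (see e.g.\ \cite{KS}), applied on balls of radius at most one. On such a ball $\psi$ is controlled by $u$ through Poincar\'e's inequality, after subtracting its mean if the ball is far from the coast. The constants are uniform because the derivatives of $\gamma$ are bounded.

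\begin{lemma}\label{lem:enstrophy}
Let $Q:=(u_2^2-u_1^2,\,-2u_1u_2)$, so that $\abs Q=\abs u^2$. For every bounded Lipschitz function $\chi$ on $D$,
\begin{align}
 -2\int_D\chi u_2\omega&=\int_{\partial D}\chi\abs u^2dy+\int_DQ\cdot\nabla\chi,\label{eq:rellich}\\
 \frac d{dt}\int_D\chi\omega^2&=\int_{\partial D}\chi\abs u^2dy+\int_D(Q+\omega^2u)\cdot\nabla\chi.\label{eq:weighted}
\end{align}
In particular \eqref{eq:Z} holds. Moreover \eqref{eq:upper} holds, and $\norm{\omega(t)}_{L^\infty}\lesssim_{u_0}1+t^2$.
\end{lemma}

\begin{proof}
We have $2u_2\omega=2\psi_x\Delta\psi=\dv Q$, and $Q\in W^{1,1}(D)$. The outer normal satisfies $n\,ds=(-1,\gamma')\,dy$. Since $u_1=\gamma'u_2$ on the coast,
$$Q\cdot(-1,\gamma')=(-1+\gamma'^2-2\gamma'^2)u_2^2=-\abs u^2.$$
The divergence theorem gives the Rellich identity \eqref{eq:rellich}. Multiplying \eqref{eq:beta} by $2\chi\omega$ gives \eqref{eq:weighted}, and $\chi=1$ together with \eqref{eq:V} gives \eqref{eq:Z}.

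Integration along particle paths yields, for $p=2$ and $p=\infty$,
\begin{equation}\label{eq:transport}
 \norm{\omega(t)}_{L^p}\leq\norm{\omega_0}_{L^p}+\int_0^t\norm{u(s)}_{L^p}ds.
\end{equation}
For $p=2$ this is \eqref{eq:upper}. By \eqref{eq:ell2} with $r=(1+\norm\omega_{L^\infty})^{-1/2}$ we have $\norm u_{L^\infty}\lesssim_{u_0}(1+\norm\omega_{L^\infty})^{1/2}$. Inserting this in \eqref{eq:transport} proves the last bound.
\end{proof}

Next we show that if little enstrophy has been produced by time $T$, then most of it lies at distance $o(T^2)$ from the coast.

\begin{lemma}\label{lem:confine}
Suppose that $T\geq1$ and $Z(T)\leq\kappa\sqrt T$. Then for $0\leq t\leq T$
$$\norm{\omega(t)}_{L^\infty}\lesssim T^{11/6},\qquad\int_D\min\{d/T^2,1\}\,\omega(t)^2\lesssim T^{1/3},$$
with constants that depend on $u_0$ and $\kappa$ but not on $T$.
\end{lemma}

\begin{proof}
Since $Z$ is nondecreasing, \eqref{eq:ell1} gives $\norm{u(t)}_{L^4}\lesssim\norm{u(t)}_{H^1}\lesssim T^{1/4}$. By Lemma \ref{lem:enstrophy}, $\norm{\omega(t)}_{L^\infty}\lesssim T^2$. H\"older's inequality and \eqref{eq:ell2} with $r=T^{-7/6}$ then give
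$$\norm{u(t)}_{L^\infty}\lesssim r^{-1/2}T^{1/4}+rT^2\lesssim T^{5/6}.$$
The first claim follows from \eqref{eq:transport}. The weight $\chi=\min\{d/T^2,1\}$ vanishes on the coast and has $\abs{\nabla\chi}\lesssim T^{-2}$. So by \eqref{eq:weighted}
$$\int_D\chi\omega(t)^2\lesssim Z(0)+T\cdot T^{-2}\big(\norm{u_0}_{L^2}^2+T^{5/6}T^{1/2}\big)\lesssim T^{1/3}.\qedhere$$
\end{proof}

\section{Testing by Long Waves}\label{sec:test}

\subsection{The Waves}
Fix $g\in\cG$ and a real $h\in C_c^\infty(-1,1)$. Implicit constants in this section may depend on both. Define the real function
\begin{equation}\label{eq:Phi}
 \Phi(\tau,X,Y):=\int_\R\hat g(l)\,e^{ilY}h(\tau+l^2X)\,dl.
\end{equation}

\begin{lemma}\label{lem:Phi}
There are $c_*,C_0>0$ such that:
\begin{enumerate}
 \item[(i)] $\Phi_{\tau YY}+\Phi_X=0$ and $\Phi(\tau,0,Y)=h(\tau)g(Y)$.
 \item[(ii)] For $0\leq\tau\leq1$, $\Phi$ vanishes when $\abs X\geq C_0$, and $\Phi$ and each of its derivatives are $O(\ip Y^{-M})$ for every $M$.
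 \item[(iii)] $\Phi(1,X,Y)=0$ for $X\geq-c_*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is immediate. On the support of $\hat g$, $l^2$ lies between two positive constants. Since $h$ has compact support in $(-1,1)$, this gives (iii) and the support property in (ii). The decay in $Y$ follows by integrating by parts in $l$, as $X$ is bounded on the support.
\end{proof}

For $R,T\geq1$ we set
\begin{equation}\label{eq:phi}
 \Lambda:=R^2T,\qquad\phi(t,x,y):=\Phi\Big(\frac tT,\frac x\Lambda,\frac yR\Big),\qquad\text{so that}\quad\phi_{tyy}+\phi_x=0.
\end{equation}
This is the linearization of \eqref{eq:beta} without the term $\phi_{txx}$. The wave $\phi$ has width $R$ and length $\Lambda$, and by time $T$ it has left $D$, up to a rapidly decaying tail.

\subsection{The Identity}
For a solution of \eqref{eq:beta}--\eqref{eq:domain} and a bounded function $G(t,x,y)$ define
\begin{align*}
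 \cC(t)&:=\int_D\int_y^{y+\omega}\phi(t,x,s)\,ds\,dxdy,\\
 \cA[G](t)&:=\int_D\omega^2\int_0^1(1-\sigma)\,G(t,x,y+\sigma\omega)\,d\sigma\,dxdy,
\end{align*}
where $\omega=\omega(t,x,y)$. Clearly $\abs{\cA[G]}\leq\frac12Z\sup\abs G$, and by Taylor's formula
\begin{equation}\label{eq:taylor}
 \cC=\int_D\omega\phi+\cA[\phi_y].
\end{equation}

\begin{lemma}\label{lem:identity}
For almost every $t\in[0,T]$,
\begin{equation}\label{eq:identity}
 \frac{d\cC}{dt}=-\int_{\partial D}V\phi_t\,dy+\cA[\phi_{ty}]-\int_Du_2\phi_{tx}+\int_Du_1\int_y^{y+\omega}\phi_x(t,x,s)\,ds,
\end{equation}
and $\cC$ is Lipschitz on $[0,T]$.
\end{lemma}

\begin{proof}
Let $F:=\int_y^q\phi(t,x,s)\,ds$ with $q=y+\omega$. Since $(\partial_t+u\cdot\nabla)q=0$,
$$\partial_tF+\dv(uF)=-u_2\phi+\int_y^q\phi_t(t,x,s)\,ds+u_1\int_y^q\phi_x(t,x,s)\,ds.$$
By Taylor's formula, $F$, $uF$ and the three terms on the right are bounded in $L^1(D)$ for $t\in[0,T]$. As $u$ is tangent to the coast, integration over $D$ gives
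$$\frac{d\cC}{dt}=-\int_Du_2\phi+\int_D\omega\phi_t+\cA[\phi_{ty}]+\int_Du_1\int_y^q\phi_x\,ds.$$
The stream function vanishes on the coast and grows at most linearly, while $\phi(t)$ is a Schwartz function. On the coast, $\partial_n\psi\,ds=(-\psi_x+\gamma'\psi_y)\,dy=-V\,dy$. Hence Green's formula gives
$$-\int_Du_2\phi+\int_D\omega\phi_t=\int_D\psi\,(\phi_x+\Delta\phi_t)-\int_{\partial D}V\phi_t\,dy.$$
By \eqref{eq:phi} the first integral on the right equals $\int_D\psi\phi_{txx}=-\int_Du_2\phi_{tx}$.
\end{proof}

Had we tested with $\int\omega\phi$, the nonlinearity would have produced the term $\int\omega u_2\phi_y$. In \eqref{eq:identity} the velocity meets only $x$-derivatives of $\phi$, which are smaller by the factor $R/\Lambda=1/(RT)$.

\begin{prop}\label{prop:test}
Let $N\geq1$ and $\norm{u_0}_{L^2}+\norm{\omega_0}_{L^2}\leq N$. For all $R,T\geq1$,
\begin{equation}\label{eq:test}
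 \Big|\,\cC(0)-\int_0^T\!\!\int_{\partial D}V\phi_t\,dydt+\int_0^T\cA[\phi_{ty}]\,dt\,\Big|\lesssim N\Big(\frac{\sqrt{Z(T)}}{R^2}+\frac1{\sqrt{RT}}\Big).
\end{equation}
\end{prop}

\begin{proof}
We integrate \eqref{eq:identity} over $[0,T]$. It remains to bound its last two terms and $\cC(T)$. Since $\norm{\phi_{tx}}_{L^2}\lesssim(T\Lambda)^{-1}(\Lambda R)^{1/2}$, conservation of energy gives
$$\int_0^T\Big|\int_Du_2\phi_{tx}\Big|\,dt\lesssim N\Big(\frac R\Lambda\Big)^{1/2}=\frac N{\sqrt{RT}}.$$
Since $\abs{\phi_x}\lesssim\Lambda^{-1}$ and $Z$ is nondecreasing, the last term contributes at most a constant times
$$\frac1\Lambda\int_0^T\norm u_{L^2}\norm\omega_{L^2}dt\leq\frac{N\sqrt{Z(T)}}{R^2}.$$

Let $F$ be the integrand of $\cC(T)$. By Lemma \ref{lem:Phi} it vanishes unless $-C_0\Lambda<x<-c_*\Lambda$. In $D$ we have $x>-L\abs y$, so this forces $\abs y>c\Lambda$ with $c=c_*/(1+L)$. At such a point, if $\abs\omega\leq\abs y/2$, then $\abs F\lesssim\abs\omega\ip{y/R}^{-4}$. Otherwise $\abs\omega>c\Lambda/2$, and $\abs F\lesssim\abs\omega\lesssim\omega^2/\Lambda$. The $L^2$ norm of $\ip{y/R}^{-4}$ over $\{\abs x<C_0\Lambda,\ \abs y>c\Lambda\}$ is at most a constant times $(\Lambda R)^{1/2}(RT)^{-7/2}\leq R^{-2}$. Therefore
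$$\abs{\cC(T)}\lesssim\frac{\sqrt{Z(T)}}{R^2}+\frac{Z(T)}{R^2T}\lesssim\frac{N\sqrt{Z(T)}}{R^2},$$
where we used $\sqrt{Z(T)}\leq NT$ from \eqref{eq:upper}.
\end{proof}

\section{Testing by Long Waves -- Localized Data}\label{sec:loc}

\begin{proof}[Proof of Proposition \ref{prop:balance}]
Choose $h\in C_c^\infty(-1,1)$ with $h(\tau)=-\int_\tau^1\theta$ for $\tau\in[0,1]$. We apply Proposition \ref{prop:test} with this $h$, the given $g$, and
$$T=T_n,\qquad R=\sqrt T,\qquad\Lambda=T^2.$$
Since $Z(T)\lesssim\sqrt T$, the right side of \eqref{eq:test} is $O(T^{-3/4})$. We examine the three terms on the left.

\emph{The initial term.} Since $\omega_0\in L^1$ and $\Phi$ is bounded, dominated convergence gives
$$\cC(0)=\int_D\omega_0\int_0^1\Phi\Big(0,\frac x\Lambda,\frac{y+\sigma\omega_0}R\Big)d\sigma\,dxdy\ \longrightarrow\ \Gamma h(0)g(0)=-\Gamma g(0)\int_0^1\theta.$$

\emph{The coastal term.} In the variables \eqref{eq:resc},
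$$\int_0^T\!\!\int_{\partial D}V\phi_t\,dydt=\int_0^1\!\!\int_\R v_n(\tau,Y)\,\Phi_\tau\Big(\tau,\frac{\gamma(RY)}\Lambda,Y\Big)dYd\tau.$$
By Lemma \ref{lem:Phi} and $\abs{\gamma(RY)}\leq LR\abs Y$, the second factor differs from $\Phi_\tau(\tau,0,Y)=\theta(\tau)g(Y)$ by $O(R\Lambda^{-1}\ip Y^{-2})$. By \eqref{eq:nbounds}, $v_n$ is bounded in $L^2((0,1)\times\R)$. So this term equals $\int_0^1\theta\int v_ng\,dYd\tau+o(1)$.

\emph{The enstrophy term.} With $Y_\sigma:=(y+\sigma\omega)/R$ and $\omega=\omega(T\tau)$,
$$\int_0^T\cA[\phi_{ty}]\,dt=\int_0^1\frac1R\int_D\omega^2\int_0^1(1-\sigma)\,\Phi_{\tau Y}\Big(\tau,\frac x\Lambda,Y_\sigma\Big)d\sigma\,dxdy\,d\tau.$$
If $x/\Lambda$ is replaced by $0$, this becomes $\int_0^1\theta\int g'\,dm_n\,d\tau$, by \eqref{eq:m}. To estimate the difference, note that
$$\abs x\leq d+L\abs y\leq d+LR\abs{Y_\sigma}+L\abs\omega.$$
Hence
\begin{align*}
 \Big|\Phi_{\tau Y}\Big(\tau,\frac x\Lambda,Y_\sigma\Big)-\Phi_{\tau Y}(\tau,0,Y_\sigma)\Big|&\lesssim\min\Big\{\frac{\abs x}\Lambda,1\Big\}\ip{Y_\sigma}^{-1}\\
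 &\lesssim\min\Big\{\frac d\Lambda,1\Big\}+\frac{R+\norm\omega_{L^\infty}}\Lambda.
\end{align*}
By Lemma \ref{lem:confine}, the replacement changes the integral by at most a constant times
$$R^{-1}\big(T^{1/3}+T^{-1/6}Z(T)\big)\lesssim T^{-1/6}.$$

Inserting the three results in \eqref{eq:test} proves the proposition.
\end{proof}

\section{Testing by Long Waves -- Data of Finite Energy}\label{sec:fin}

We now prove Proposition \ref{prop:criterion}. Fix any nonzero $g\in\cG$ and any real $h\in C_c^\infty(-1,1)$ with $h(0)=1$. Let $\phi$ be given by \eqref{eq:phi} with
$$R=T/\epsilon,\qquad\Lambda=\epsilon^{-2}T^3,$$
and define
$$\ell_{\epsilon,T}(u_0):=\frac1T\int_D\omega_0\,\phi(0).$$
By Lemma \ref{lem:Phi} this is a bounded linear functional on $X^k$ which involves only the region $x<C_0\Lambda$.

\subsection{Incoming Waves: Proof of (a)}
Since $\Phi_{YY}(0,0,Y)=g''(Y)$ is not identically zero, by continuity neither is $\Phi_{YY}(0,\cdot,\cdot)$ on $\{X>0\}$. So there are $c_0>0$ and $\Theta\in C_c^\infty(\{X>c_0\})$ with
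$$\iint\Theta\,\Phi_{YY}(0,X,Y)\,dXdY=1.$$
Let $\Psi(x,y):=\Theta(x/\Lambda,y/R)$. On its support $x>c_0\Lambda$ and $\gamma(y)\lesssim R$. As $\Lambda/R=RT\geq T^2$, the support lies in $D$ once $T\geq T_0$ with $T_0$ large. Then
$$\ell_{\epsilon,T}(\nabla^\perp\Psi)=\frac1T\int_D\Psi\,\Delta\phi(0)=\frac{\Lambda R}T\big(R^{-2}+O(\Lambda^{-2})\big)=R\big(1+O(T^{-4})\big),$$
which is at least $R/2$ after increasing $T_0$. On the other hand
$$\norm{\nabla^\perp\Psi}_{H^k}\lesssim_kR^{-1}(\Lambda R)^{1/2}=(RT)^{1/2}.$$
Thus $b_{\epsilon,T}:=\nabla^\perp\Psi/\ell_{\epsilon,T}(\nabla^\perp\Psi)$ satisfies $\norm{b_{\epsilon,T}}_{H^k}\lesssim_k(T/R)^{1/2}=\epsilon^{1/2}$, and (a) follows. \qed

\subsection{The Boundary Layer: Proof of (b)}
Constants may now depend on $N$. We first show that the coastal current is strong. By \eqref{eq:taylor} and \eqref{eq:upper},
$$\abs{\cC(0)-T\ell_{\epsilon,T}(u_0)}\lesssim\frac{Z(0)}R\lesssim1,\qquad\int_0^T\abs{\cA[\phi_{ty}]}dt\lesssim\frac{Z(T)}R\lesssim\epsilon T.$$
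Since $R\geq T$, the right side of \eqref{eq:test} is $O(1)$. Put $\rho(y):=\ip{y/R}^{-2}$, so that $\abs{\phi_t}\lesssim\rho/T$. If $\abs{\ell_{\epsilon,T}(u_0)}\geq1$ and $\epsilon T\geq1$, Proposition \ref{prop:test} gives
$$T\leq\frac CT\int_0^T\!\!\int_\R\abs V\rho\,dydt+C\epsilon T.$$
We choose $\epsilon_0\leq\min\{1,1/(2C)\}$ and absorb the last term. The Cauchy--Schwarz inequality, $\int\rho\,dy=\pi R$ and \eqref{eq:V} then yield
\begin{equation}\label{eq:strong}
 \frac1T\int_0^T\!\!\int_{\partial D}\rho\abs u^2dydt\geq c_1\frac{T^2}R=c_1\epsilon T,
\end{equation}
with $c_1>0$ depending only on $N$ and the coast.

We next show that this current requires large vorticity. Let $\delta:=K/(\epsilon T)\leq1$ and
$$\chi:=\rho(y)\max\{1-d/\delta,0\}.$$
Then $\chi=\rho$ on the coast and $\abs{\nabla\chi}\lesssim1/\delta$. By \eqref{eq:rellich} and conservation of energy,
$$\int_{\partial D}\rho\abs u^2dy\leq2N\norm{\chi\omega}_{L^2}+\frac{C_1N^2}K\,\epsilon T,$$
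where $C_1$ depends only on the coast. We fix $K\geq\max\{T_0,2C_1N^2/c_1\}$. Then \eqref{eq:strong} implies
$$\frac1T\int_0^T\norm{\chi\omega}_{L^2}dt\geq\frac{c_1}{4N}\,\epsilon T.$$
Finally let $\frac1r=\frac12-\frac1p$, so that $2\leq r\leq\infty$. We have $0\leq\chi\leq1$ and $\int_D\chi\leq\pi\delta R=\pi K\epsilon^{-2}$, and the last number exceeds one. Hence $\norm\chi_{L^r}\leq\sqrt{\pi K}/\epsilon$, and by H\"older's inequality
$$\norm{\chi\omega}_{L^2}\leq\frac{\sqrt{\pi K}}\epsilon\norm\omega_{L^p(\{0<d<\delta\})}.$$
This proves (b), and completes the proofs of Theorems \ref{thm:main} and \ref{thm:generic}. \qed

\appendix

\section{Global Well-posedness in the Presence of a Coast}\label{sec:GWP}

\begin{thm}\label{thm:GWP}
For every $u_0\in X^k$ there is a unique $u\in L^\infty_{\rm loc}(\R;X^k)$, weakly continuous in $L^2$ with $u(0)=u_0$, that solves \eqref{eq:beta} in the sense of distributions. It satisfies $\norm{u(t)}_{L^2}=\norm{u_0}_{L^2}$ for all $t$.
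\end{thm}

For such a solution $\partial_t\omega\in L^\infty_{\rm loc}(\R;H^1)$, which justifies the computations of Sections \ref{sec:energy} and \ref{sec:test}. The proof follows the classical one for \eqref{eq:euler}. Only uniqueness needs an additional argument, because $\psi$ need not be in $L^2$.

\begin{proof}
\emph{1. Preliminaries.} The change of variables $(x,y)\mapsto(d,y)$ maps $D$ onto a half-plane. It preserves area, it and its inverse have bounded derivatives of all positive orders, and it turns $\partial_x$ into $\partial_d$. Let $\mathcal H$ be the space of functions that vanish on the coast and have gradient in $L^2(D)$. Hardy's inequality gives $\norm{\psi/d}_{L^2}\leq2\norm{\psi_x}_{L^2}$ on $\mathcal H$.

Let $\chi_n:=\chi(d/n,y/n)$, where $\chi\in C_c^\infty((-\frac12,\frac12)^2)$ equals one near the origin. By Hardy's inequality, $\chi_n\psi\to\psi$ in $\mathcal H$, so $C_c^\infty(D)$ is dense in $\mathcal H$. In the same way $\nabla^\perp(\chi_n\psi_0)\to u_0$ in $H^k$. Hardy's inequality, the Lax--Milgram lemma and elliptic regularity also show that each $\omega_0\in C_c^\infty(\overline D)$ is the vorticity of an element of $X^k$.

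\emph{2. Existence.} Let $D_n$ be the domain $\{0<d<n,\ \abs y<n\}$ with its corners rounded at unit scale. The estimates \eqref{eq:ell1}--\eqref{eq:ell3} hold in $D_n$ uniformly in $n$. In $D_n$, \eqref{eq:beta} is the Euler equation with the force $-y(-u_2,u_1)$, a linear term of order zero. The local theory of \cite{Tem} applies to it, and gives an $H^k$ solution $u^n$ with datum $\nabla^\perp(\chi_n\psi_0)$ which persists while its $H^k$ norm is bounded.

The force is orthogonal to $u^n$, so energy is conserved. The argument following \eqref{eq:transport} bounds $\norm{\omega^n}_{L^\infty}$ by $C(1+t^2)$. The usual commutator estimate and \eqref{eq:ell1} give
$$\Big|\frac d{dt}\norm{\omega^n}_{H^{k-1}}\Big|\lesssim(1+\norm{\nabla u^n}_{L^\infty})(\norm{u^n}_{L^2}+\norm{\omega^n}_{H^{k-1}}).$$
By \eqref{eq:ell3} and Gr\"onwall's lemma, $u^n$ is global and is bounded in $H^k(D_n)$ on bounded time intervals, uniformly in $n$.

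For $\vartheta\in C_c^\infty(D)$ the functions $t\mapsto\int u^n\cdot\nabla^\perp\vartheta=-\int\omega^n\vartheta$ are locally Lipschitz, uniformly for large $n$. By Step 1 and the Arzel\`a--Ascoli theorem, a subsequence of $u^n(t)$, extended by zero, converges weakly in $L^2$ for every $t$ to a weakly continuous limit $u(t)$. By the $H^k$ bounds the convergence is strong on bounded sets. So $u$ is a solution, and $\norm{u(t)}_{L^2}\leq\norm{u_0}_{L^2}$.

\emph{3. Uniqueness.} Let $u,\tilde u$ be solutions with the same datum. We treat positive times, negative times being similar. Put $w=u-\tilde u=\nabla^\perp\zeta$ and $G=u\cdot\nabla w+w\cdot\nabla\tilde u$ for $t\geq0$, and extend them by zero to $t<0$. Then $G\in L^\infty_{\rm loc}(\R;L^2)$ and $\partial_t\Delta\zeta+\zeta_x=-\curl G$. Denote mollification in time by a superscript $\mu$. For every $t$ and every $\vartheta\in H^1_0(D)$,
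$$\int_D\nabla\zeta^\mu_t\cdot\nabla\vartheta-\int_D\zeta^\mu_x\,\vartheta=-\int_DG^\mu\cdot\nabla^\perp\vartheta.$$

In the variables $(d,y)$, the function $\zeta^\mu$ is in $L^2_y$ for each $d$. Let $P_\eta$ be the sharp Fourier cutoff in $y$ to frequencies $\abs l>\eta$. Then $P_\eta\zeta^\mu\in H^1_0$, and $P_\eta\zeta^\mu\to\zeta^\mu$ in $\mathcal H$ as $\eta\to0$. Moreover
$$\int\zeta^\mu_x\,P_\eta\zeta^\mu=\frac12\int\partial_d(P_\eta\zeta^\mu)^2=0.$$
Taking $\vartheta=P_\eta\zeta^\mu$ and letting $\eta\to0$, we get $\frac12\frac d{dt}\norm{w^\mu}_{L^2}^2=-\int G^\mu\cdot w^\mu$. We integrate in time and remove the mollification. For almost every $t>0$ this gives
$$\frac12\norm{w(t)}_{L^2}^2=-\int_0^t\!\!\int_D(w\cdot\nabla\tilde u)\cdot w\leq\int_0^t\norm{\nabla\tilde u}_{L^\infty}\norm w_{L^2}^2ds,$$
and so $w=0$.

\emph{4. Energy.} By uniqueness, $u$ is also the solution that Step 2 constructs from the datum $u(t)$ at time $t$. Hence $\norm{u_0}_{L^2}\leq\norm{u(t)}_{L^2}$ as well.
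\end{proof}

\section{Closed Basins}\label{sec:basin}

\begin{proof}[Proof of Proposition \ref{prop:basin}]
The energy is conserved, and so is $\Gamma$, since $\int_Bu_2=\int_B\psi_x=0$. For small $\delta>0$ take $\chi\in C_c^\infty(B)$ which equals one at distance greater than $\delta$ from $\partial B$ and satisfies $\abs{\nabla^j\chi}\lesssim\delta^{-j}$ for $0\leq j\leq3$. Put
$$\vartheta(x,y):=\int_{-\infty}^x\Delta\chi(x',y)\,dx',\qquad\text{so that}\quad\abs\vartheta\lesssim\delta^{-2},\quad\abs{\nabla\vartheta}\lesssim\delta^{-3}.$$
Then $-\int_Bu_2\vartheta=\int_B\psi\Delta\chi=\int_B\omega\chi$. Testing \eqref{eq:beta} with $\vartheta$ therefore gives
$$\Gamma=\int_B\omega(1-\chi)+\frac1\beta\Big(\frac d{dt}\int_B\omega\vartheta-\int_B\omega\,u\cdot\nabla\vartheta\Big).$$
We multiply by $T^{-1}\theta(t/T)$, where $\theta\in C_c^\infty(0,1)$ has integral one, and integrate by parts in time. This yields
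$$\abs\Gamma\lesssim\Big(\delta+\frac1{\beta T\delta^2}+\frac U{\beta\delta^3}\Big)\frac1T\int_0^T\norm{\omega}_{L^\infty(B)}dt.$$
For $\delta=(U/\beta)^{1/4}$ and $T\geq1/U$ the bracket is at most $3\delta$.
\end{proof}

\end{document}
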